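# Uniform homeomorphisms of $C_p$-spaces do not preserve complete metrizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marciszewski and Pelant asked whether complete metrizability of metrizable spaces is preserved by uniform homeomorphisms of their $C_p$-spaces. We show that it is not: $C_p(\mathbb Q)$ is uniformly homeomorphic to $C_p(M)$ for a countable scattered Polish space $M$. The same holds for the spaces of bounded functions. We also determine exactly when the answer for $C_p$ is positive. For a metrizable $X$, all metrizable spaces $u$-equivalent to $X$ are completely metrizable if and only if the points of $X$ with no compact neighbourhood form a compact set.

## 1. Introduction

Let $C_p(X)$ be the space of continuous real functions on $X$ with the uniformity of pointwise convergence, and let $C_p^*(X)$ be its subspace of bounded functions. Spaces $X$ and $Y$ are *$u$-equivalent* if $C_p(X)$ and $C_p(Y)$ are uniformly homeomorphic.

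**Problem** (Marciszewski–Pelant [11]; see [10, Problem 2.18]). Let $X,Y$ be (separable) metrizable spaces. Suppose there is a uniformly continuous surjection, or a uniform homeomorphism, $C_p(X)\to C_p(Y)$ or $C_p^*(X)\to C_p^*(Y)$. If $X$ is completely metrizable, must $Y$ be?

### Previous results

The following are known for metrizable $X$ and $Y$.

* Continuous *linear* surjections preserve complete metrizability (Baars, de Groot and Pelant [1]).
* Uniformly continuous surjections preserve the absolute additive and multiplicative Borel classes $\alpha>1$ (Marciszewski and Pelant [11]). The Problem is the case of absolute $G_\delta$-sets.
* Homeomorphisms do not preserve complete metrizability, since all countable non-discrete metrizable spaces have homeomorphic $C_p$-spaces (see [3]).
* All infinite countable compact spaces are $u$-equivalent (Gul'ko [7]).
* Inversely bounded uniformly continuous surjections preserve being a countable union of closed scattered subspaces (Eysen, Leiderman and Valov [6]). *Inversely bounded* means that every norm-bounded sequence lifts to a norm-bounded sequence.

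Section 4 of [6] records the Problem as a major open question. It also asks about the inversely bounded case, and whether scatteredness is preserved. For recent work on the linear side, see [9].

### New results

Throughout, $\|\cdot\|$ is the supremum norm, with values in $[0,\infty]$, and subsets of $\mathbb R^S$ carry the product uniformity. For $E\subset\mathbb R^S$ and $E'\subset\mathbb R^{S'}$, write $E\approx E'$ if there are a uniform homeomorphism $h:E\to E'$ and a constant $C\geq1$ such that
$$C^{-1}\|u\|\le\|h(u)\|\le C\|u\|\qquad(u\in E).$$

The *metric fan* is $F=(\omega\times\omega)\cup\{\infty\}$. The points of $\omega\times\omega$ are isolated, and the sets $\{\infty\}\cup\{(m,k):m\ge n\}$ form a base at $\infty$. Put $M=\omega\times F$, with $\omega$ discrete. This is a countable Polish space whose second derived set is empty.

**Theorem A.** $C_p(M)\approx C_p(\mathbb Q)$. In particular, $C_p^*(M)$ and $C_p^*(\mathbb Q)$ are also uniformly homeomorphic.

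This gives a negative answer to every version of the Problem stated above, and to the two further questions from [6].

For a metrizable space $X$, let $R(X)$ be the closed set of points that have no compact neighbourhood. The symbol $\oplus$ denotes topological sum.

**Theorem B.** Let $X$ be metrizable with $R(X)$ not compact. Then $C_p(X)\approx C_p(X\oplus Y)$ for every countable metrizable $Y$. If $X$ is also countable, then $C_p(X)\approx C_p(\mathbb Q)$.

**Theorem C.** Let $X,Y$ be metrizable and let $T:C_p(X)\to C_p(Y)$ be a uniformly continuous surjection. If $R(X)$ is compact, then $R(Y)$ is compact, and hence $Y$ is completely metrizable.

**Corollary D.** For a metrizable space $X$ the following are equivalent.

1. $R(X)$ is compact.
2. Every metrizable $Y$ such that $C_p(Y)$ is a uniformly continuous image of $C_p(X)$ is completely metrizable.
3. Every metrizable space $u$-equivalent to $X$ is completely metrizable.
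4. $X$ is not $u$-equivalent to $X\oplus\mathbb Q$.

Moreover, $X$ is $u$-equivalent to $\mathbb Q$ if and only if $X$ is countable and $R(X)$ is not compact.

### Method

Our use of $\omega^\omega$ resembles the idea of Banakh and Leiderman [2] of studying $C(X)$ through domination and through monotone $\omega^\omega$-indexed families of equicontinuous sets. The linear theorem of [1] uses Christensen's theorem, by which $\omega^\omega$-domination of the *compact subsets* of $X$ detects completeness. In contrast, $\omega^\omega$-domination of $C(X)$ detects only $\sigma$-compactness [2, Theorems 2.2 and 7.3], so it holds for both $M$ and $\mathbb Q$. Theorem A parallels this coincidence.

Section 2 puts $C(Y)$ into a normal form, in which each coordinate has a grade in $\omega^\omega$. Sections 3 and 4 show that all grades can be moved onto the coordinate axes of $\omega^\omega$, which is the situation for $M$. Theorem C is proved by a domination argument.

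Proposition 1 extends Gul'ko's theorem [7]. The successive rotations in Section 3 are in the spirit of Wong's coordinate-switching technique [13], and Section 5 uses Pełczyński's decomposition method [12].

### Conventions

The relation $\approx$ is an equivalence relation compatible with finite products, and $E\approx E'$ implies $E^\omega\approx(E')^\omega$. A map is uniformly continuous if each of its coordinates is a Lipschitz function of finitely many coordinates.

For functions $\varphi,\psi$ on the same set, "$\varphi\to0$ as $\psi\to\infty$" means that for each $\varepsilon>0$ there is $m$ such that $|\varphi|<\varepsilon$ wherever $\psi\ge m$. Thus **all such limits are uniform in the remaining variables**. For $\psi_1,\psi_2\ge0$,
$$\varphi\to0\text{ as }\psi_1+\psi_2\to\infty\iff \varphi\to0\text{ as }\psi_1\to\infty\ \text{ and }\ \varphi\to0\text{ as }\psi_2\to\infty. \tag{1}$$

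## 2. A normal form

A *graded set* is a countable set $N$ with a map $\ell=(\ell_i)_{i\in\omega}:N\to\omega^\omega$ such that each $\ell(x)$ has finite support. Put
$$E(N,\ell)=\{u\in\mathbb R^N:\text{ for every }i,\ u(x)\to0\text{ as }\ell_i(x)\to\infty\}.$$
Equivalently, $u\in E(N,\ell)$ if for each $\varepsilon>0$ the set $\{\ell(x):|u(x)|\ge\varepsilon\}$ is bounded in the coordinatewise order of $\omega^\omega$. We omit $\ell$ when it is understood. For disjoint unions, $E(N\sqcup N')=E(N)\times E(N')$.

**Proposition 1.** Every countable metrizable space $Y$ has a grading $\ell$ with $C_p(Y)\approx E(Y,\ell)$.

*Proof.* We may assume $Y\neq\emptyset$. Enumerate $Y$ without repetitions as $q_0,q_1,\dots$. Since $Y$ embeds in the Cantor set, it has a compatible ultrametric $d\le1$. Set $\ell_i(q_n)=\lfloor1/d(q_n,q_i)\rfloor$ if $i<n$, and $\ell_i(q_n)=0$ otherwise. Then $u\in E(Y,\ell)$ if and only if, for every $q\in Y$, we have $u(y)\to0$ as $y\to q$, $y\ne q$.

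*A tree.* For $n\geq 1$, let the parent of $q_n$ be a point nearest to $q_n$ among $q_0,\dots,q_{n-1}$. Each $y\in Y$ has a chain $q_0=y_0,y_1,\dots,y_n=y$ in which each term is the parent of the next. Call $n$ the depth of $y$.

Call a closed ball $B$ centred at $q$ *good* if $q$ is its first point in the enumeration. All sufficiently small balls about $q$ are good, and $Y$ is a good ball about $q_0$. If $B$ is good and $y\in B\setminus\{q\}$, then the parent of $y$ is within $d(y,q)$ of $y$. It therefore lies in $B$, by the ultrametric inequality. Hence the chain of $y$ passes through $q$, and all its later terms lie in $B\setminus\{q\}$.

*The map.* Let $f\in\mathbb R^Y$. For $y$ with chain $y_0,\dots,y_n$, where $n\ge1$, put
$$s=f(y_n)-f(y_{n-1}),\qquad D_j=\operatorname{diam}\{f(y_j),\dots,f(y_n)\},\qquad \mu=\min_{0\le j<n}2^{j+1}D_j .$$
Define
$$Hf(y)=s+\operatorname{sgn}(s)\,\mu,\qquad Hf(q_0)=f(q_0).$$

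The quantity $\mu$ is Lipschitz in $f(y_0),\dots,f(y_n)$. It vanishes when $s=0$, because $D_{n-1}=|s|$. So $Hf(y)$ is Lipschitz in these variables.

Fix $f(y_0),\dots,f(y_{n-1})$. Each $D_j$ with $j<n$ is nondecreasing in $s$ on $[0,\infty)$ and nonincreasing on $(-\infty,0]$. Thus $\operatorname{sgn}(s)\mu$ is nondecreasing in $s$. Consequently $f(y)\mapsto Hf(y)$ is a bijection of $\mathbb R$ whose difference quotients are at least $1$. It follows that $f(y)$ is a Lipschitz function of $Hf(y),f(y_0),\dots,f(y_{n-1})$. By induction on depth, $H$ is a bijection of $\mathbb R^Y$, and each coordinate of $H^{-1}$ is a Lipschitz function of finitely many coordinates. So $H$ is a uniform homeomorphism.

*Estimates.* For $0\le i<n$ we claim that
$$|Hf(y)|\le(1+2^{i+1})D_i,\qquad |f(y)-f(y_i)|\le\max_{i<k\le n}|Hf(y_k)|. \tag{2}$$
The first inequality is immediate. For the second, let $\delta$ denote the maximum. For each $k$ with $i<k\le n$, the definition of $Hf(y_k)$ gives $j<k$ with
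$$\operatorname{diam}\{f(y_j),\dots,f(y_k)\}\le2^{-j-1}\delta .$$
Start at $k=n$ and repeatedly pass from $k$ to such a $j$. This gives $n=k_0>k_1>\dots>k_r$ with $k_r\le i<k_{r-1}$. Then $|f(y)-f(y_i)|\le\sum_{p=1}^r2^{-k_p-1}\delta\le\delta$, as claimed.

Let $B$ be a good ball about a point $q$ of depth $i$. By (2),
$$\sup_{B\setminus\{q\}}|Hf|\le(1+2^{i+1})\operatorname{diam}f(B),\qquad \sup_B|f-f(q)|\le\sup_{B\setminus\{q\}}|Hf|,$$
where an empty supremum is $0$. So $f$ is continuous if and only if $Hf\in E(Y,\ell)$. Taking $B=Y$ gives $\|Hf\|\le6\|f\|$ and $\|f\|\le2\|Hf\|$. ∎

## 3. A finite-dimensional homeomorphism

The basic nonlinear step bends the third coordinate axis of $\mathbb R^3$ into the plane of the other two, while fixing those two.

**Lemma 2.** There are a bi-Lipschitz bijection $G:\mathbb R^3\to\mathbb R^3$ and a constant $C\ge1$ such that, for every $v=(a,b,c)$:

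1. $\|G(v)\|=\|v\|$;
2. $G(v)=v$ whenever $|a-b|\ge\|v\|/2$;
3. the third coordinate of $G(v)$ has absolute value at most $C\max(|a|,|b|)$.

*Proof.* Let $|v|_2$ be the Euclidean norm. For $v\ne0$, obtain $\rho(v)$ by rotating $v$ about the oriented line $\mathbb R(1,-1,0)$ through the angle
$$\frac\pi2\max\Big(0,\ 1-\frac{4|a-b|}{|v|_2}\Big).$$
Such rotations preserve $a-b$ and $|v|_2$. Hence $\rho$ is a bijection of $\mathbb R^3\setminus\{0\}$, whose inverse rotates through the opposite angle. Both $\rho$ and $\rho^{-1}$ are positively homogeneous and locally Lipschitz.

Put $G(0)=0$ and
$$G(v)=\frac{\|v\|}{\|\rho(v)\|}\,\rho(v)\qquad(v\neq0).$$
The same formula with $\rho^{-1}$ gives $G^{-1}$. Both maps are positively homogeneous and locally Lipschitz off $0$. By compactness of the unit sphere, they are Lipschitz.

Property 1 is clear. If $v\neq 0$ and $|a-b|\ge\|v\|/2$, then $|a-b|/|v|_2\ge1/(2\sqrt3)>1/4$, so the angle is zero. This proves property 2. Finally, $G(0,0,c)\in\mathbb R(1,1,0)$. Comparing $G(a,b,c)$ with $G(0,0,c)$ proves property 3, with $C$ a Lipschitz constant of $G$. ∎

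**Lemma 3.** For every $L\ge1$ there is a bi-Lipschitz bijection
$$\Gamma_L:(t,a,b)\longmapsto(z,a',b')$$
of $\mathbb R\times\mathbb R^L\times\mathbb R^L$ that preserves the supremum norm and has the following properties.

**(a)** Each of $\max(|t|,\|a\|)$ and $\max(|z|,\|a'\|)$ is at most twice the other.

**(b)** Each of $\max(|t|,\|b\|)$ and $\max(|z|,\|b'\|)$ is at most twice the other.

**(c)** Put $r_k=\max(|a_k|,|b_k|)$ and $r'_k=\max(|a'_k|,|b'_k|)$. Then $|z|\le Cr_L$, and $r'_k\le C\max(r_{k-1},r_k)$ for $2\le k\le L$.

**(d)** $r_k\le\max(|z|,r'_k,\dots,r'_L)$ for $1\le k\le L$.

Here $C$ is the constant of Lemma 2, so it does not depend on $L$.

*Proof.* Put
$$c_0=t,\qquad (a'_k,b'_k,c_k)=G(a_k,b_k,c_{k-1})\quad(1\le k\le L),\qquad z=c_L.$$
This defines a composition of $L$ norm-preserving bi-Lipschitz bijections.

For (a), let $\delta=\max(|t|,\|a\|)$. Suppose $|c_{k-1}|\le2\delta$, and let $v=(a_k,b_k,c_{k-1})$. If $\|v\|\le2\delta$, then $|a'_k|,|c_k|\le2\delta$ because $G$ preserves norms. Otherwise $\|v\|=|b_k|>2\delta$, so
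$$|a_k-b_k|\ge|b_k|-\delta\ge\|v\|/2.$$
Then $G(v)=v$, and again $|a'_k|,|c_k|\le2\delta$. By induction, $\max(|z|,\|a'\|)\le2\delta$.

The map $G^{-1}$ also has properties 1 and 2 of Lemma 2. So the same argument, run from $k=L$ down to $k=1$, gives the reverse inequality. These two properties are symmetric in $a$ and $b$, so (b) follows in the same way.

Property 3 gives $|c_k|\le Cr_k$ for $k\ge1$, and norm preservation gives $r'_k\le\max(r_k,|c_{k-1}|)$. This proves (c). Iterating the identity $\max(r_k,|c_{k-1}|)=\max(r'_k,|c_k|)$ proves (d). ∎

## 4. Moving the grades onto the axes

Let $e_i\in\omega^\omega$ be the $i$-th unit vector. A grading is *simple* if each of its values has the form $me_i$ with $m,i\in\omega$.

**Proposition 4.** Every graded set $(N,\ell)$ extends to a graded set $(W,\ell)$ such that $E(W,\ell)\approx E(W,\ell')$ for some simple grading $\ell'$ of $W$.

*Proof.*

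**Step 1: the set $W$.** Put $N_0=N$. For $x\in N_0$, choose $n(x)\in\omega$ such that $\ell_j(x)=0$ for all $j>n(x)$. We construct countable sets $N_i$ such that every $x\in N_i$ has a number $n(x)\ge i$ and a grade supported in $[i,n(x)]$.

Given $N_i$, call $x\in N_i$ *active* if $n(x)>i$. Assign pairwise distinct positive integers $L(x)$ to the active points of $N_i$. For each such $x$ and each $1\le k\le L(x)$, introduce two new points $\alpha(x,k)$ and $\beta(x,k)$, with
$$\ell(\alpha(x,k))=(\ell_i(x)+k)e_i,\qquad \ell(\beta(x,k))=\ell(x)-\ell_i(x)e_i+ke_{i+1}.$$
Set $n(\beta(x,k))=n(x)$. Let $A_i$ be the set of these points $\alpha(x,k)$, and let $N_{i+1}$ be the set of these points $\beta(x,k)$.

Put $W=\bigsqcup_i(N_i\sqcup A_i)$. Define
$$\ell'(x)=(\ell_i(x)+L(x))e_i\qquad\text{for active }x\in N_i,$$
and let $\ell'=\ell$ at all other points. On $N_i\cup A_i$ all values of $\ell'$ are multiples of $e_i$, so $\ell'$ is simple.

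The function $\ell_j$ vanishes outside $N_0\cup\dots\cup N_j\cup A_j$. Hence $u\in E(W,\ell)$ if and only if
$$u|_{N_i}\in E(N_i,\ell)\quad\text{and}\quad u|_{A_i}\in E(A_i,\ell)\qquad\text{for all }i. \tag{U}$$
Likewise, $v\in E(W,\ell')$ if and only if, for all $i$,
$$v\to0\text{ as }\ell'_i\to\infty\text{ on }N_i\cup A_i. \tag{V$_i$}$$

**Step 2: the homeomorphism.** We transform a vector $u\in\mathbb R^W$ in stages $i=0,1,2,\dots$. At stage $i$, for each active $x\in N_i$, apply $\Gamma_{L(x)}$ to the coordinates indexed by
$$x,\qquad(\alpha(x,k))_{k\le L(x)},\qquad(\beta(x,k))_{k\le L(x)}.$$
The blocks used at a given stage are pairwise disjoint.

Each $x\in N_0$, together with all points descended from it in Step 1, forms a finite set. Indeed, the branching is finite and stops at level $n(x)$. These finite sets partition $W$. Every block lies in one of them, and only finitely many stages act on each of them. So the process defines a map $\Phi:\mathbb R^W\to\mathbb R^W$ which is a product of norm-preserving bi-Lipschitz bijections of finite-dimensional spaces. In particular, $\Phi$ is a norm-preserving uniform homeomorphism.

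Fix $u\in\mathbb R^W$ and put $v=\Phi(u)$. It remains to prove that $u\in E(W,\ell)$ if and only if $v\in E(W,\ell')$.

For $x\in N_i$, let $t(x)$ be the value at $x$ just before stage $i$. Then $t=u$ on $N_0$, and $t=v$ at the inactive points of every $N_i$. For active $x$ we have
$$\Gamma_{L(x)}(t(x),a_x,b_x)=(v(x),a'_x,b'_x),$$
where
$$a_{x,k}=u(\alpha(x,k)),\quad b_{x,k}=u(\beta(x,k)),\quad a'_{x,k}=v(\alpha(x,k)),\quad b'_{x,k}=t(\beta(x,k)).$$

**Step 3: if $u\in E(W,\ell)$, then $v\in E(W,\ell')$.** We prove by induction that $t|_{N_i}\in E(N_i,\ell)$, and obtain (V$_i$) along the way. The case $i=0$ follows from (U). Assume the claim for $i$, and let $x$ range over the active points of $N_i$.

(i) As $\ell_i(x)\to\infty$, we have $t(x)\to0$. Also $\|a_x\|\to0$, because $\ell_i(\alpha(x,k))\ge\ell_i(x)$. By Lemma 3(a), $v(x)\to0$ and $\|a'_x\|\to0$.

(ii) Let $j>i$. As $\ell_j(x)\to\infty$, we have $t(x)\to0$. Also $\|b_x\|\to0$, because $\ell_j(\beta(x,k))\ge\ell_j(x)$. By Lemma 3(b), $\|b'_x\|\to0$.

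(iii) As $k\to\infty$, we have $a_{x,k},b_{x,k}\to0$, because $\ell_i(\alpha(x,k))\ge k$ and $\ell_{i+1}(\beta(x,k))\ge k$. By Lemma 3(c), $a'_{x,k},b'_{x,k}\to0$ as $k\to\infty$, and $v(x)\to0$ as $L(x)\to\infty$.

By (1), statements (i) and (iii) give (V$_i$) on $A_i$ and on the active points of $N_i$. On the inactive points it holds because $v=t$ and $\ell'=\ell$ there. Again by (1), statements (ii) and (iii) give $t|_{N_{i+1}}\in E(N_{i+1},\ell)$. This completes the induction.

**Step 4: if $v\in E(W,\ell')$, then $u\in E(W,\ell)$.** Assume (V$_i$) for all $i$.

(iv) For active $x\in N_i$, we have $v(x)\to0$ and $\|a'_x\|\to0$ as $\ell_i(x)\to\infty$. By Lemma 3(a), $t(x)\to0$ and $\|a_x\|\to0$ as $\ell_i(x)\to\infty$. Since $t=v$ and $\ell=\ell'$ at inactive points, $t\to0$ as $\ell_i\to\infty$ on all of $N_i$.

(v) Fix $j$. We show by downward induction on $i\le j$ that $t\to0$ as $\ell_j\to\infty$ on $N_i$. The case $i=j$ is (iv).

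Let $i<j$. Inactive points of $N_i$ have $\ell_j=0$, so consider active $x\in N_i$ with $\ell_j(x)\to\infty$. The induction hypothesis on $N_{i+1}$ gives $\|b'_x\|\to0$. Since $L$ is injective on the active points of $N_i$, we also have $L(x)\to\infty$. Hence $v(x)\to0$ by (V$_i$). Lemma 3(b) now gives
$$t(x)\to0\quad\text{and}\quad\|b_x\|\to0\qquad\text{as }\ell_j(x)\to\infty .$$
This completes the induction.

(vi) Fix $i$ and let $x$ range over the active points of $N_i$. As $k\to\infty$, we have $a'_{x,k}\to0$ by (V$_i$), and $b'_{x,k}\to0$ by (iv) applied to $N_{i+1}$. Also $v(x)\to0$ as $L(x)\to\infty$, and $L(x)\ge k$. By Lemma 3(d), $a_{x,k},b_{x,k}\to0$ as $k\to\infty$.

Statement (v) with $i=0$ gives $u|_{N_0}\in E(N_0,\ell)$. By (1), statements (iv) and (vi) give $u|_{A_i}\in E(A_i,\ell)$, while (v) and (vi) give $u|_{N_{i+1}}\in E(N_{i+1},\ell)$. Thus (U) holds. ∎

## 5. Proofs of Theorems A and B

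**Proposition 5.** $C_p(Y)\times C_p(M)\approx C_p(M)$ for every countable metrizable space $Y$.

*Proof.* Give $(i,m,k)\in P=\omega^3$ the grade $me_i$. Then $E(P)=E_0^\omega$, where
$$E_0=\{u\in\mathbb R^{\omega\times\omega}:\ \sup_k|u(m,k)|\to0\text{ as }m\to\infty\}.$$
In particular, $E(P)^\omega\approx E(P)$.

The map $f\mapsto(f(\infty),\,f|_{\omega\times\omega}-f(\infty))$ shows that $C_p(F)\approx\mathbb R\times E_0$. Placing the extra coordinate in the row $m=0$ shows that $\mathbb R\times E_0\approx E_0$. Therefore
$$C_p(M)=C_p(F)^\omega\approx E(P).$$

By Propositions 1 and 4, there are graded sets $N\subset W$ and a simple grading $\ell'$ of $W$ with $C_p(Y)\approx E(N,\ell)$ and $E(W,\ell)\approx E(W,\ell')$. Every grade $me_i$ occurs infinitely often in $P$. So there is a grade-preserving bijection of $(W,\ell')\sqcup P$ onto $P$, and
$$E(P)\approx E(W,\ell')\times E(P)\approx E(W,\ell)\times E(P)\approx C_p(Y)\times Z,$$
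where $Z=E(W\setminus N,\ell)\times E(P)$. Finally,
$$E(P)\approx E(P)^\omega\approx C_p(Y)^\omega\times Z^\omega\approx C_p(Y)\times C_p(Y)^\omega\times Z^\omega\approx C_p(Y)\times E(P).\qquad∎$$

The next lemma is standard; compare [4, §8].

**Lemma 6.** If $X$ is metrizable and $R(X)$ is not compact, then $X$ contains a closed copy of $M$.

*Proof.* Fix a compatible metric $d$. Choose an infinite closed discrete set $\{p_i:i\in\omega\}\subset R(X)$ and a discrete family of closed balls $B_i$ centred at the points $p_i$.

Fix $i$. No closed ball about $p_i$ is compact, so each contains an infinite closed discrete set missing $p_i$. Such a set has positive distance from $p_i$. We can therefore recursively choose radii $r_m\downarrow0$ and countably infinite closed discrete sets
$$D_m\subset\{x\in B_i:r_{m+1}<d(x,p_i)\le r_m\}.$$
Then $\{p_i\}\cup\bigcup_mD_m$ is a closed copy of $F$ in $B_i$. The union of these copies is a closed copy of $M$. ∎

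*Proof of Theorem B.* By Lemma 6 we may regard $M$ as a closed subspace of $X$. Dugundji's extension theorem [5] provides a linear extension operator $e:C(M)\to C(X)$ with the following property: each value $(ef)(x)$ is a finite convex combination of values of $f$, with points and coefficients depending only on $x$. Hence the map $f\mapsto(f|_M,\ f-e(f|_M))$ shows that
$$C_p(X)\approx C_p(M)\times\{f\in C_p(X):f|_M=0\}.$$
By Proposition 5, for every countable metrizable $Y$,
$$C_p(X\oplus Y)=C_p(X)\times C_p(Y)\approx C_p(X).$$
The set $R(\mathbb Q)=\mathbb Q$ is not compact. So, if $X$ is countable, two applications of this result give $C_p(X)\approx C_p(X\oplus\mathbb Q)\approx C_p(\mathbb Q)$. ∎

*Proof of Theorem A.* The set $R(M)=\omega\times\{\infty\}$ is not compact, so Theorem B applies. By the norm estimates in the definition of $\approx$, the resulting uniform homeomorphism maps $C_p^*(M)$ onto $C_p^*(\mathbb Q)$. They also show that it and its inverse are inversely bounded. ∎

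## 6. Proofs of Theorem C and Corollary D

Let $X,Y$ be metrizable and let $T:C_p(X)\to C_p(Y)$ be uniformly continuous. We begin with the usual large-distance estimate, which underlies Gul'ko's supports [8].

For $y\in Y$, choose a finite set $S_y\subset X$ and $\delta_y>0$ such that $\|(f-g)|_{S_y}\|<\delta_y$ implies $|Tf(y)-Tg(y)|<1$. Put $c_y=1/\delta_y$. Subdividing the segment from $f$ to $g$ gives
$$|Tf(y)-Tg(y)|\le1+c_y\|(f-g)|_{S_y}\|\qquad(f,g\in C(X)). \tag{3}$$

Say that $A\subset X$ *controls* $y$ if
$$\sup\{|Tg(y)|:g\in C(X),\ g|_A=0\}<\infty.$$
In that case there is a constant $b(A,y)\ge1$ such that
$$|Tf(y)|\le b(A,y)\,(1+\|f|_A\|)\qquad(f\in C(X)). \tag{4}$$
Indeed, if $r=\|f|_A\|<\infty$, then $g=f-\max(-r,\min(f,r))$ vanishes on $A$ and satisfies $\|f-g\|\le r$. Now apply (3).

**Lemma 7.** Let $U\subset X$ be closed, with $R(X)\subset\operatorname{int}U$, and let $p\in Y$. There is a compact set $K\subset X$ such that $U\cup K$ controls every point of some neighbourhood of $p$.

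*Proof.* The closed subspace $X\setminus\operatorname{int}U$ is locally compact and paracompact. So it has a cover $\mathcal C$ by compact sets which is locally finite in $X$.

Suppose the conclusion fails, and let $(V_n)$ be a decreasing base at $p$. We recursively choose points $y_n\in V_n$ and compactly supported functions $h_n\in C(X)$.

At step $n$, put $s_n=\sum_{k<n}h_k$, a bounded function. Let $K_n$ be the union of the sets $S_{y_k}$ with $k<n$ and of all members of $\mathcal C$ that meet the support of some $h_k$ with $k<n$. This is a finite union of compact sets.

Choose $y_n\in V_n$ not controlled by $U\cup K_n$. Then choose $g_n\in C(X)$ vanishing on $U\cup K_n$ with
$$|Tg_n(y_n)|\ge n+1+c_{y_n}\|s_n\|.$$
Every point of the finite set $S_{y_n}\setminus U$ has a compact neighbourhood. So some compactly supported $\chi_n\in C(X)$ equals $1$ on this set. Put $h_n=\chi_ng_n$. Then $h_n$ vanishes on $U\cup K_n$ and agrees with $g_n$ on $S_{y_n}$.

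All the $h_n$ vanish on $U$, and on each member of $\mathcal C$ at most one of them is not identically zero. Since $\mathcal C\cup\{U\}$ is a locally finite closed cover of $X$, the function $f=\sum_nh_n$ is continuous.

On $S_{y_n}$ we have $f=s_n+g_n$. By (3), $|Tf(y_n)|\ge n$. But $y_n\to p$ and $Tf$ is continuous, a contradiction. ∎

*Proof of Theorem C.* Fix a compatible metric $d$ on $X$. Put $U_m=\{x:d(x,R(X))\le2^{-m}\}$, with $U_m=\emptyset$ if $R(X)=\emptyset$. Since $R(X)$ is compact, every $f\in C(X)$ is bounded on some $U_m$.

Suppose that $R(Y)$ is not compact. Choose points $p_m\in R(Y)$, $m\in\omega$, with a discrete family of closed neighbourhoods $B_m$. By Lemma 7, after shrinking $B_m$, there is a compact set $K_m\subset X$ such that $A_m=U_m\cup K_m$ controls every point of $B_m$.

The set $B_m$ is not compact, so it contains a closed discrete set of distinct points $y_{m,n}$, $n\in\omega$. The set of all the $y_{m,n}$ is closed and discrete in $Y$. By Tietze's theorem there is $g\in C(Y)$ with
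$$g(y_{m,n})=n\,b(A_m,y_{m,n})\qquad(m,n\in\omega).$$
Write $g=Tf$, and choose $m$ such that $f$ is bounded on $U_m$, and hence on $A_m$. Then (4) gives $n\le1+\|f|_{A_m}\|$ for all $n$, which is impossible. So $R(Y)$ is compact.

In a completion of $Y$, both the compact set $R(Y)$ and the locally compact set $Y\setminus R(Y)$ are $G_\delta$-sets. Their union $Y$ is therefore a $G_\delta$-set, so it is completely metrizable. ∎

*Proof of Corollary D.* Theorem C gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. Since $X\oplus\mathbb Q$ is not completely metrizable, $3\Rightarrow4$. Theorem B gives $4\Rightarrow1$.

If $X$ is $u$-equivalent to $\mathbb Q$, then $C_p(X)$ is metrizable, so $X$ is countable. By Theorem C, $R(X)$ is not compact. The converse is part of Theorem B. ∎
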